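\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{\textbf{Sofic profiles of linear groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sofic profile of a finitely generated group records how many points are needed to model the ball of radius $n$ by permutations with error $1/n$.
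Arzhantseva and Cherix asked whether a linear group of exponential growth can have polynomial, or at least subexponential, sofic profile.
We prove that the profile of every finitely generated linear group is polynomially bounded: for a subgroup of $\PGL_d(K)$, with $K$ any field, it grows at most like $n^{2d}$.
The exponent is optimal for every $d\geq 2$, and for $d\geq 3$ the profile of $\SL_d(\Z)$ grows exactly like $n^{2d}/\log n$.
We also find the degree of the profile for several nilpotent groups, and deduce that it is not a quasi-isometry invariant.
\end{abstract}
\vskip.1in
{\small{\bf keywords:} \emph{sofic profile, linear group, Heisenberg group, distortion, growth.}}

\section*{Introduction}

Let $G$ be a group with a finite symmetric generating set, and let $B_G(n)$ be the ball of radius $n$ in the word metric.
For permutations $\sigma,\tau$ of a finite nonempty set $\Omega$, write $\dist(\sigma,\tau)$ for the proportion of points at which they differ.
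An \emph{$(n,\delta)$-approximation} of $G$ on $\Omega$ is a map $\pi:B_G(n)\to\Sym(\Omega)$ such that
\begin{itemize}
\item[(A1)] $\dist(\pi(g)\pi(h),\pi(gh))<\delta$ whenever $g,h,gh\in B_G(n)$, and
\item[(A2)] $\dist(\pi(g),\pi(h))>1-\delta$ whenever $g,h\in B_G(n)$ are distinct.
\end{itemize}
The \emph{sofic profile} $\D_G(n)$, introduced by Arzhantseva and Cherix \cite{AC}, is the least size of a set carrying an $(n,1/n)$-approximation of $G$.
We write $f\preceq g$ if $f(n)\leq Cg(Cn)$ for some constant $C$ and all large $n$, and $f\approx g$ if $f\preceq g\preceq f$.
Up to $\approx$, the profile does not depend on the generating set (Lemma~\ref{lem:subgroups}).

Our subject is the class of finitely generated linear groups.
A finite quotient into which $B_G(n)$ injects gives an approximation by acting on itself.
Hence $\D_G$ is bounded by the full residual finiteness growth of $G$, which for linear groups is at most exponential \cite{BC}.
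To our knowledge this is the best general bound on record.
Regular actions can do no better, since the quotient is at least as large as the ball.
In the closing section of \cite{AC}, Arzhantseva and Cherix ask whether there is a finitely generated linear group of exponential growth whose sofic profile is polynomial, or subexponential.
We show that every such group has polynomially bounded profile, and we find the best exponent in each dimension.

The harder half is the lower bound.
An approximation need not come from an action, and (A1) allows errors at a proportion $1/n$ of the points.
In the optimal actions constructed below, each orbit occupies a far smaller proportion than that, so the errors can cover many whole orbits.

Small examples already show that $\D_G$ has little to do with the size of balls.
In \S\ref{sec:examples} we find that $\D_{\Z^k}(n)\approx n^2$ for every $k\geq 2$, and that the group $U_d(\Z)$ of upper unitriangular matrices has profile $n^{d+o(1)}$ for $d\geq3$.
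For several groups of exponential growth we determine the growth of the profile exactly.

\begin{introtheorem}\label{thm:exact}
Let $d\geq 3$, let $K$ be a number field, and let $G$ be a finitely generated group with $\SL_d(\Z)\leq G\leq \SL_d(K)$. Then
\[
\D_G(n)\approx \frac{n^{2d}}{\log n}.
\]
The same formula holds with $d=2$ for the Baumslag--Solitar groups $\BS(1,m)$, $m\geq 2$.
\end{introtheorem}

Each of these groups answers the question of Arzhantseva and Cherix.
At the cost of the logarithm, the upper bound holds over all fields.

\begin{introtheorem}\label{thm:linear}
Let $K$ be a field, let $d\geq2$, and let $G\leq \PGL_d(K)$ be finitely generated. Then
\[
\D_G(n)\preceq n^{2d}.
\]
In particular, every finitely generated linear group has polynomially bounded sofic profile.
\end{introtheorem}
\noindent
The last assertion uses the embedding of $\GL_d(K)$ in $\PGL_{d+1}(K)$.
By Theorem~\ref{thm:exact}, the exponent $2d$ cannot be lowered for any $d$.
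We do not know whether the factor $\log n$ can be saved over every field.
Nor do our methods determine the profile of other higher rank lattices, such as $\mathrm{Sp}_4(\Z)$.

Our last result compares the profile with the word growth $w_G(n)=|B_G(n)|$ when the latter is polynomial.

\begin{introtheorem}\label{thm:nilpotent}
A finitely generated virtually nilpotent group $G$ satisfies $\D_G\approx w_G$ if and only if it is virtually $\Z^k$ with $k\leq 2$.
Moreover, the groups
\[
U_3(\Z[\sqrt2])\qquad\text{and}\qquad U_3(\Z)\times U_3(\Z)
\]
are quasi-isometric, while their sofic profiles are $n^{3+o(1)}$ and $n^{4+o(1)}$, respectively.
\end{introtheorem}

Here is the plan.
In \S\ref{sec:background} we collect basic properties of the profile and show that an approximation of a nilpotent group has exact local stabilizers at half of its points.
All of our sharp lower bounds rest on this.
In \S\ref{sec:examples} we treat abelian groups, and then prove Theorems~\ref{thm:nilpotent} and~\ref{thm:exact}.
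Theorem~\ref{thm:linear} is proved in \S\ref{sec:general}.

We close with some words on earlier work.
The profile of \cite{AC} is compared with local embeddings and with permutation stability by Bradford \cite{Br1,Br2}; see also Cavaleri \cite{Ca}.
Cornulier \cite{Co} uses the name sofic profile for a different invariant, in which the finite set is fixed and only the error varies, and which is bounded for all residually finite groups.
He bounds it for Cremona groups using points of varieties over finite fields, as we do here.
Quantitative reduction of linear groups to finite fields appears in \cite{BM,Fr}, and random reductions are used by Lohrey and L\"uck \cite{LL} in streaming algorithms for the word problem.
Our construction of local stabilizers adapts the majority argument of Blum, Luby and Rubinfeld \cite{BLR}, which Becker and Chapman \cite{BeC} developed for approximate actions that are uniform over a whole amenable group.
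Bou-Rabee and Studenmund \cite{BS} bound finite quotients of nilpotent groups from below by taking commutators into the distorted center; Proposition~\ref{prop:heisenberg} applies this technique to local stabilizers.
The use of highly divisible powers of a unipotent element comes from \cite{B}.

\section{Background and preliminary lemmas}\label{sec:background}

Throughout, $c$ and $C$ denote positive constants that may change from line to line.
They may depend on the group, its generators and its given representation, but on nothing else.

\subsection{The sofic profile}

\begin{lemma}\label{lem:subgroups}
Let $H\leq G$ be finitely generated groups, with any finite symmetric generating sets.
Then $\D_H\preceq \D_G$.
If $H$ has finite index, then $\D_H\approx\D_G$.
\end{lemma}

\begin{proof}
Since $B_H(n)\subseteq B_G(Cn)$, the first claim follows by restriction.
For the second, fix a left transversal $T$ and write $gt=(g\cdot t)\kappa(g,t)$ with $g\cdot t\in T$ and $\kappa(g,t)\in H$.
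Then $\kappa(gh,t)=\kappa(g,h\cdot t)\kappa(h,t)$, so $\kappa(g,t)\in B_H(Cn)$ for $g\in B_G(n)$.
Given a $(Cn,1/(Cn))$-approximation $\pi$ of $H$ on $\Omega$, let $g\in B_G(n)$ permute $T\times\Omega$ by
\[
(t,v)\mapsto (g\cdot t,\ \pi(\kappa(g,t))v).
\]
The identity for $\kappa$ gives (A1).
If $g\neq h$, then for each $t$ either $g\cdot t\neq h\cdot t$ or $\kappa(g,t)\neq\kappa(h,t)$, which gives (A2).
\end{proof}

Our upper bounds come from disjoint unions of small actions, no one of which need be faithful on the ball.

\begin{lemma}\label{lem:union}
Let $G$ act on finite sets $\Omega_1,\dots,\Omega_m$ with $|\Omega_i|\leq\rho|\Omega_j|$ for all $i,j$.
Suppose that each nontrivial $g\in B_G(2n)$ fixes fewer than $|\Omega_i|/(2n)$ points of $\Omega_i$, for all but at most $m/(2\rho n)$ indices $i$.
Then $\D_G(n)\leq\sum_i|\Omega_i|$.
\end{lemma}

\begin{proof}
The exceptional sets for $g$ make up a proportion at most $1/(2n)$ of the disjoint union.
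So $g$ fixes a proportion less than $1/n$ of it, and this gives (A2).
Condition (A1) holds with no error.
\end{proof}

\begin{lemma}\label{lem:projective}
A nontrivial element of $\PGL_d(\F_s)$ fixes a proportion less than $2/s$ of the points of $\PP^{d-1}(\F_s)$.
Also $s^{d-1}\leq|\PP^{d-1}(\F_s)|\leq 2s^{d-1}$.
\end{lemma}

\begin{proof}
The space has $(s^d-1)/(s-1)$ points, so a hyperplane contains a proportion less than $1/s$ of them.
If a nonscalar matrix has eigenvectors, they lie in the union of two proper subspaces: one eigenspace, and the sum of the others.
\end{proof}

\subsection{Approximations of nilpotent groups}

Let $\Gamma$ be a finitely generated nilpotent group with center $Z(\Gamma)$ and lower central series $\gamma_i(\Gamma)$, and write $B(t)=B_\Gamma(t)$.
By Bass \cite{Ba},
\begin{equation}\label{eq:bass}
ct^{\nu}\leq |B(t)|\leq Ct^{\nu}\quad (t\geq1),\qquad\text{where }\ \nu=\sum_i i\cdot\mathrm{rank}\,\bigl(\gamma_i(\Gamma)/\gamma_{i+1}(\Gamma)\bigr).
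\end{equation}
In the next proposition, $P_v$ and $O_v$ play the roles of the stabilizer and the orbit of $v$.
It is essential that $\delta_0$ does not depend on $L$, since we will take $L$ exponentially large in $1/\delta$.

\begin{proposition}\label{prop:stabilizers}
There is $\delta_0>0$, depending only on $\Gamma$ and its generators, with the following property.
Let $L\geq1$ be an integer, let $\delta\leq\delta_0$, and let $\pi$ be a $(112L,\delta)$-approximation of $\Gamma$ on $\Omega$.
Then there is $V\subseteq\Omega$ with $|V|\geq|\Omega|/2$, and there are sets $P_v\subseteq B(16L)$ and $O_v\subseteq\Omega$ for $v\in V$, such that:
\begin{itemize}
\item[(i)] $P_v$ contains $1$, is closed under inverses, and contains every product of two of its elements that lies in $B(16L)$;
\item[(ii)] each $u\neq1$ lies in $P_v$ for at most $2\delta|\Omega|$ points $v\in V$;
\item[(iii)] $|O_v|\geq |B(L)|/(2\,|P_v\cap B(2L)|)$;
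\item[(iv)] if $O_v$ meets $O_w$, then $P_v\cap Z(\Gamma)=P_w\cap Z(\Gamma)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $R=16L$ and $b=|B(R)|$, so that $\pi$ is defined on $B(7R)$.
For $v\in\Omega$ write $f_v(g)=\pi(g)v$.
Call $g\in B(3R)$ \emph{reliable at $v$} if
\[
\pi(h)f_v(g)=f_v(hg)
\]
for all but at most $b/10$ elements $h\in B(4R)$.
Let $V$ be the set of points at which at most $|B(L)|/10$ elements of $B(3R)$ are unreliable.
By (A1), the displayed equation fails for at most $\delta|\Omega||B(4R)|^2$ triples $(v,g,h)$.
Each $v\notin V$ accounts for more than $|B(L)|^2/100$ of them.
The ratio $|B(4R)|/|B(L)|$ is bounded by \eqref{eq:bass}, so $|V|\geq|\Omega|/2$ if $\delta_0$ is small enough.

Suppose $g$ is reliable at $v$, $g'$ is reliable at $w$, and $f_v(g)=f_w(g')$.
Applying $\pi(h)$ to both sides gives
\begin{equation}\label{eq:spread}
f_v(hg)=f_w(hg')\quad\text{for all but at most $b/5$ elements } h\in B(4R).
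\end{equation}

For $v\in V$, let $P_v$ be the set of $u\in B(R)$ such that $f_v(ku)=f_v(k)$ for all but at most $b/5$ elements $k\in B(2R)$.
We claim that each of the following conditions on $u\in B(R)$ implies $u\in P_v$:
\begin{itemize}
\item[(a)] $f_v(gu)=f_v(g)$ for some $g\in B(2R)$ with $g$ and $gu$ reliable at $v$;
\item[(b)] $f_v(gu)=f_v(g)$ for more than $b/5$ elements $g\in B(2R)$.
\end{itemize}
For (a), apply \eqref{eq:spread} with $w=v$ and $g'=gu$, and note that $B(2R)\subseteq B(4R)g$.
Condition (b) implies (a), because there are at most $|B(L)|/5\leq b/5$ elements $g\in B(2R)$ for which $g$ or $gu$ is unreliable.

We prove (i). Clearly $1\in P_v$. Let $u,u'\in P_v$ and let $k$ range over $B(R)$.
The equation $f_v(k)=f_v(ku^{-1})$ has at most $b/5$ exceptions, and the equations $f_v(kuu')=f_v(ku)=f_v(k)$ have at most $2b/5$.
By (b) we get $u^{-1}\in P_v$, and also $uu'\in P_v$ provided $uu'\in B(R)$.

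For (ii), fix $u\in B(R)\setminus\{1\}$.
By (A2) there are at most $\delta|\Omega|b$ pairs $(v,k)\in\Omega\times B(R)$ with $f_v(ku)=f_v(k)$.
Each $v$ with $u\in P_v$ occurs in at least $4b/5$ of them.

For (iii), let $T_v$ be the set of elements of $B(L)$ that are reliable at $v$, and put $O_v=f_v(T_v)$.
Then $|T_v|\geq|B(L)|/2$.
If $g,g'\in T_v$ have the same image, then $g^{-1}g'\in P_v\cap B(2L)$ by (a).
This bounds the fibers of $f_v$ on $T_v$ by $|P_v\cap B(2L)|$.

For (iv), suppose $f_v(g)=f_w(g')$ with $g\in T_v$ and $g'\in T_w$, and let $u\in P_v$ be central.
As $h$ ranges over $B(R)$, we have
\[
f_w(hg'u)=f_w(hug')=f_v(hug)=f_v(hgu)=f_v(hg)=f_w(hg')
\]
with at most $3b/5$ exceptions.
Here we used \eqref{eq:spread} twice and the definition of $P_v$ once.
So $u\in P_w$ by (b), and (iv) follows by symmetry.
\end{proof}

To bound the sets $P_v$ we need a lattice point count.
We allow the modulus $q=\infty$, with the convention that it divides only $0$.

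\begin{lemma}\label{lem:orthogonal}
Let $\omega$ be a unimodular bilinear form on $\Z^k$, let $L\geq 1$ be an integer, and let $q\in\{1,2,\dots,\infty\}$.
Suppose $I,J\subseteq\Z^k\cap[-4L,4L]^k$, and $q$ divides $\omega(u,u')$ for all $u\in I$ and $u'\in J$. Then
\[
|I|\,|J|\leq \frac{(9L)^{2k}}{\min(q,L)^k}.
\]
\end{lemma}

\begin{proof}
If $q=\infty$ we may replace it by $L$, so assume $q$ is finite.
Let $\Lambda=\langle I\rangle+q\Z^k$ and $\Lambda'=\langle J\rangle+q\Z^k$.
The form is a perfect pairing modulo $q$, so $[\Z^k:\Lambda][\Z^k:\Lambda']\geq q^k$.
Choose triangular bases of the two lattices, and let $a_1,\dots,a_{2k}>0$ be their diagonal entries.
Each $a_i$ divides $q$, and $\prod a_i\geq q^k$.

Choose a point of $I\times J$ one coordinate at a time.
The $i$th coordinate is confined to a residue class modulo $a_i$, which leaves at most $1+8L/a_i\leq 9L/\min(a_i,L)$ choices.
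It remains to see that $\prod\min(a_i,L)\geq\min(q,L)^k$.
This is clear if $q\leq L$.
Otherwise write $L=q^\theta$ with $0\leq\theta<1$.
Then $\min(a_i,L)\geq a_i^\theta$, and the product is at least $q^{k\theta}=L^k$.
\end{proof}

For $r\geq0$, the \emph{Heisenberg group} $H_{2r+1}$ is generated by $x_1,\dots,x_r,y_1,\dots,y_r,z$, where $[x_i,y_i]=z$ and all other pairs commute.
Thus $H_1=\Z$ and $H_3=U_3(\Z)$.
Write $E_{i,j}(a)$ for the elementary matrix with entry $a$ in position $(i,j)$.
We embed $H_{2r+1}$ in $U_{r+2}(\Z)$ by
\[
x_i=E_{1,i+1}(1),\qquad y_i=E_{i+1,r+2}(1),\qquad z=E_{1,r+2}(1).
\]
Each element has a unique normal form $g=\prod x_i^{\alpha_i}\prod y_i^{\beta_i}\, z^{j}$, and we put $\bar g=(\alpha,\beta)\in\Z^{2r}$.
If $g\in B(t)$, then $\|\bar g\|_1\leq t$ and $|j|\leq t^2$.
Also $[g,h]=z^{\omega(\bar g,\bar h)}$, where $\omega$ is the standard symplectic form.

\begin{proposition}\label{prop:heisenberg}
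Let $\Gamma=H_{2r+1}$, and let $L,\delta,\pi,V$ be as in Proposition~\ref{prop:stabilizers}.
Put $M=9L^2$ if $r\geq1$ and $M=4L$ if $r=0$.
There is a function $q:V\to\{1,\dots,M\}\cup\{\infty\}$ such that:
\begin{itemize}
\item[(1)] for each $1\leq k\leq M$, at most $2\delta|\Omega|$ points $v\in V$ have $q(v)$ dividing $k$;
\item[(2)] $\displaystyle |\Omega|\geq c\sum_{q\in q(V)}\min(q,L)^r\min(q,M)$.
\end{itemize}
\end{proposition}

\begin{proof}
First, $z^j\in B(16L)$ whenever $|j|\leq M$.
This is clear for $r=0$.
For $r\geq1$, write $|j|=3Lj_1+j_2$ with $0\leq j_1,j_2\leq 3L$; then $z^{|j|}=[x_1^{3L},y_1^{j_1}]z^{j_2}$ has length at most $15L$.

Let $q(v)$ be the least $j\in\{1,\dots,M\}$ with $z^j\in P_v$, or $\infty$ if there is none.
Adding or subtracting $q(v)$ repeatedly and using (i), we find
\begin{equation}\label{eq:period}
z^j\in P_v\iff q(v)\text{ divides }j,\qquad\text{for } |j|\leq M.
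\end{equation}
Now (1) follows from (ii).

Fix $v\in V$, write $q=q(v)$, and let $I\subseteq\Z^{2r}$ be the image of $P_v\cap B(2L)$.
For $g,h\in P_v\cap B(2L)$ we have $[g,h]\in P_v$ by (i), and $|\omega(\bar g,\bar h)|\leq M$.
So $q$ divides $\omega(\bar g,\bar h)$.
Lemma~\ref{lem:orthogonal} with $J=I$ gives
\[
|I|\leq (9L)^{2r}/\min(q,L)^r,
\]
which also holds trivially for $r=0$.
Two elements of $P_v\cap B(2L)$ with the same image differ by some $z^j\in P_v$ with $|j|\leq M$.
By \eqref{eq:period}, each fiber has at most $1+M/q\leq 2M/\min(q,M)$ elements.
Since $|B(L)|\geq cL^{2r}M$ by \eqref{eq:bass}, property (iii) yields
\[
|O_v|\geq c\min(q,L)^r\min(q,M).
\]
By (iv), points with different values of $q$ have disjoint sets $O_v$. This proves (2).
\end{proof}

\section{Examples and exact computations}\label{sec:examples}

From now on $n$ is large.
The labels (i)--(iv) refer to Proposition~\ref{prop:stabilizers}, and (1)--(2) to Proposition~\ref{prop:heisenberg}.

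\subsection{Free abelian groups}

Every infinite group has $\D_G(n)>n$.
Indeed, if $|\Omega|\leq n$, then (A2) forces the permutations $\pi(g)$ to differ at every point, and there are more than $n$ of them.
Together with the action of $\Z$ on $\Z/(2n+1)\Z$, this gives $\D_\Z(n)\approx n$.
In higher rank the profile no longer depends on the rank.

\begin{proposition}\label{prop:abelian}
For $k\geq2$ we have $\D_{\Z^k}(n)\approx n^2$.
\end{proposition}

\begin{proof}
Use the standard generators. Take a prime $p$ with $2kn<p\leq4kn$, and let $(a_0,\dots,a_{k-1})$ act on $\F_p^2$ by
\[
(s,t)\mapsto(s,\ t+a_0+a_1s+\dots+a_{k-1}s^{k-1}),
\]
as in a Reed--Solomon code.
A nonzero element of $B(2n)$ gives a nonzero polynomial, so it fixes a proportion at most $(k-1)/p<1/n$ of the points.
Hence $\D_{\Z^k}(n)\leq p^2$.

For the lower bound we may take $k=2$.
Given an $(n,1/n)$-approximation, apply Proposition~\ref{prop:stabilizers} with $L=\lfloor n/112\rfloor$.
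If some $P_v$ is trivial, then $|\Omega|\geq|B(L)|/2\geq cn^2$ by (iii). So assume none is.
Let $z$ be a standard generator, and discard from $V$ the points $v$ with $z^j\in P_v$ for some $1\leq j\leq4L$.
By (ii), at least $|\Omega|/4$ points remain.
For each of them, $P_v\cap B(2L)$ meets each coset of $\langle z\rangle$ at most once.
It therefore has at most $4L+1$ elements, and $|O_v|\geq cn$.
By (ii) again, at least $n/8$ distinct sets $P_v$ occur among the remaining points.
The corresponding sets $O_v$ are disjoint by (iv), so $|\Omega|\geq cn^2$.
\end{proof}

\subsection{Some nilpotent groups}

The following upper bound serves both here and in \S\ref{sec:exponential}.

\begin{proposition}\label{prop:numberfield}
Let $K$ be a number field and let $G\leq\PGL_d(K)$ be finitely generated.
Then $\D_G(n)\preceq n^{2d}/\log n$.
If $G\leq U_d(K)$, then $\D_G(n)\preceq n^d(\log n)^{d-1}$.
\end{proposition}

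\begin{proof}
Let $\mathcal O$ be the ring of integers of $K$.
Lift the generators to matrices with entries in $\mathcal O$, and let $\Delta$ be the product of their determinants.
In the unitriangular case, first conjugate by a diagonal matrix so that $G\leq U_d(\mathcal O)$, and take the generators as their own lifts.
If a prime ideal $\mathfrak p$ does not contain $\Delta$, then $G$ lies in $\GL_d(\mathcal O_{\mathfrak p})/\mathcal O_{\mathfrak p}^\times\leq\PGL_d(K)$.
So $G$ acts on $\PP^{d-1}(\mathcal O/\mathfrak p)$ by reduction.

A nontrivial $g\in B_G(2n)$ is represented by a nonscalar product of at most $2n$ lifts.
Choose a nonzero $a_g\in\mathcal O$ that is an off-diagonal entry of this product or a difference of two diagonal entries.
Then $g$ has nontrivial reduction unless $a_g\in\mathfrak p$.
Estimating the entries under each complex embedding gives $|N_{K/\Q}(a_g)|\leq e^{h}$.
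Here $h=Cn$ in general, and $h=C\log n$ in the unitriangular case, where the entries are $O(n^{d-1})$.

Put $Y=2^{d+2}nh$, and use all prime ideals with norm in $(Y,2Y]$.
For large $n$ none contains $\Delta$, and by the prime ideal theorem their number $m$ lies between $Y/(2\log Y)$ and $2Y/\log Y$.
At most $h/\log Y\leq m/(2^{d+1}n)$ of them contain $a_g$.
By Lemma~\ref{lem:projective}, we may apply Lemma~\ref{lem:union} with $\rho=2^d$.
It gives $\D_G(n)\leq CY^d/\log Y$, which is the stated bound in each case.
\end{proof}

\begin{proposition}\label{prop:unitriangular}
Let $d\geq3$, let $K$ be a number field, and let $G$ be finitely generated with $H_{2d-3}\leq G\leq U_d(K)$. Then
\[
n^d\preceq\D_G(n)\preceq n^d(\log n)^{d-1}.
\]
\end{proposition}

\begin{proof}
Only the lower bound for $H_{2d-3}$ remains to be proved.
Apply Proposition~\ref{prop:heisenberg} with $r=d-2$, $L=\lfloor n/112\rfloor$ and $\delta=1/n$.
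If $q$ takes the value $\infty$, then (2) gives $|\Omega|\geq cL^{d}$.
Otherwise (1) shows that $q$ takes at least $n/4$ values.
At least $n/8$ of them exceed $L$, and (2) gives $|\Omega|\geq cnL^{d-1}$.
\end{proof}

\begin{proposition}\label{prop:product}
For $G=H_3\times H_3$ we have $n^4\preceq\D_G(n)\preceq n^4(\log n)^3$.
\end{proposition}

\begin{proof}
Send the generators $x,y$ of the first factor to $E_{1,2}(1),E_{2,4}(1)$, and those of the second to $E_{1,3}(1),E_{3,4}(\sqrt2)$.
This defines a homomorphism $G\to U_4(\Q(\sqrt2))$.
It is injective on the center, hence injective, and Proposition~\ref{prop:numberfield} gives the upper bound.

For the lower bound, generate $G$ by the generators of its factors, and apply Proposition~\ref{prop:stabilizers} with $L=\lfloor n/112\rfloor$ and $\delta=1/n$.
Put $M=9L^2$.
For the central generators $z_1,z_2$ of the factors, define $q_1(v),q_2(v)$ as in the proof of Proposition~\ref{prop:heisenberg}, so that \eqref{eq:period} holds for each.
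By (ii), at least $|\Omega|/4$ points $v\in V$ have $q_1(v),q_2(v)>L$. Fix such a point.

Let $I\subseteq\Z^2\times\Z^2$ be the image of $P_v\cap B(2L)$, let $J_1,J_2\subseteq\Z^2$ be its projections, and put
\[
I_1=\{u:(u,0)\in I-I\},\qquad I_2=\{u:(0,u)\in I-I\}.
\]
Counting along fibers gives $|I|\leq|I_1||J_2|$ and $|I|\leq|I_2||J_1|$.
Let $u\in I_1$ and $u'\in J_1$.
There is $g\in P_v\cap B(4L)$ with image $(u,0)$, and $h\in P_v\cap B(2L)$ whose image has first component $u'$.
By (i), $[g,h]=z_1^{\omega(u,u')}$ lies in $P_v$, and $|\omega(u,u')|\leq 8L^2$.
So $q_1(v)$ divides $\omega(u,u')$, and Lemma~\ref{lem:orthogonal} gives $|I_1||J_1|\leq CL^2$.
Likewise $|I_2||J_2|\leq CL^2$. Multiplying these bounds, we obtain $|I|\leq CL^2$.

In a fiber of $P_v\cap B(2L)\to I$, the exponent of $z_2$ takes at most $M+1$ values.
Once it is fixed, the exponent of $z_1$ takes at most $2M/\min(q_1(v),M)$ values.
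Since $|B(L)|\geq cL^8$, property (iii) gives
\[
|O_v|\geq cL^2\min(q_1(v),M).
\]
If $q_1(v)=\infty$ for one of our points, we are done.
Otherwise $q_1$ takes at least $n/8$ values on them, by (ii).
Then (iv) provides $n/8$ disjoint sets of size at least $cL^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
The two displayed groups are cocompact lattices in $U_3(\R)\times U_3(\R)$, the first through the two real embeddings of $\Z[\sqrt2]$.
So they are quasi-isometric, and their profiles are given by Propositions~\ref{prop:unitriangular} and~\ref{prop:product}.

For the first assertion, Lemma~\ref{lem:subgroups} lets us assume that $G$ is torsion-free and nilpotent.
The abelian case follows from Proposition~\ref{prop:abelian} and the remarks before it.
Suppose then that $G$ is nonabelian, of Hirsch length $\ell$.
By \eqref{eq:bass} we have $w_G(n)\succeq n^{\ell+1}$, so it suffices to prove $\D_G(n)\preceq(n\log n)^\ell$.

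Embed $G$ in some $U_d(\Z)$ \cite[Chapter 5]{Se}, and fix a noncentral $x\in G$.
For large primes $p$, the image $Q_p$ of $G$ in $U_d(\F_p)$ has exponent $p$, and hence order dividing $p^\ell$.
The image of $x$ generates a noncentral subgroup $S_p$ of order $p$.
In a $p$-group such a subgroup is not normal, so it has at least $p$ conjugates, and these meet trivially in pairs.
Thus a nontrivial element of $Q_p$ fixes a proportion at most $1/p$ of $Q_p/S_p$.
Let $\Omega_p$ be a disjoint union of copies of $Q_p/S_p$ with $p^{\ell-1}$ points in all.

The entries of a nontrivial $g\in B_G(2n)$ are polynomially bounded in $n$, so $g$ dies in $Q_p$ for only boundedly many primes $p>n$.
Lemma~\ref{lem:union} therefore applies to the sets $\Omega_p$ with $Y<p\leq2Y$, where $Y=Cn\log n$ and $C$ is large.
It gives $\D_G(n)\leq(2Y)^\ell$.
\end{proof}

\subsection{Some groups of exponential growth}\label{sec:exponential}

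When a Heisenberg subgroup is exponentially distorted, property (1) applies to exponentially large integers $k$.
A single such integer can be a multiple of many values of $q$.

\begin{proposition}\label{prop:distorted}
Let $d\geq2$ and let $G$ be a finitely generated group containing $H_{2d-3}$.
Suppose that for each standard generator $u$ of $H_{2d-3}$, the word length of $u^j$ in $G$ is $O(\log(2+|j|))$.
Then $\D_G(n)\succeq n^{2d}/\log n$.
\end{proposition}

\begin{proof}
By the normal form, there is $\kappa>0$ such that for large $n$ and $L=\lceil e^{\kappa n}\rceil$, the ball of radius $112L$ in $H_{2d-3}$ lies in $B_G(n)$.
Restrict an $(n,1/n)$-approximation of $G$ on $\Omega$ to this ball, and apply Proposition~\ref{prop:heisenberg} with $r=d-2$ and $\delta=1/n$.
We may assume $|\Omega|\leq n^{2d}$.
Then (2) shows that all values of $q$ are at most $n^{2d+1}$, which is less than $L$. So (2) becomes
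\begin{equation}\label{eq:sum}
|\Omega|\geq c\sum_{q\in q(V)}q^{d-1}.
\end{equation}

Put $y=\alpha n$, where $\alpha=\min(\kappa/7,1/16)$.
We first show that at most $|\Omega|/4$ points have $q(v)\leq y^2$.
We use Chebyshev's bound $2t/\log t$ for the number of primes up to $t$.
Let $k_0$ be the product, over primes $p\leq y$, of the largest power of $p$ not exceeding $y^2$. Then $k_0\leq e^{4y}$.
An integer in $[1,y^2]$ has at most one prime factor larger than $y$, counted with multiplicity.
So it divides $k_0p$ for some prime $p\leq y^2$.

There are at most $y^2/\log y$ primes up to $y^2$.
Split them into at most $\lceil y\rceil$ blocks, each with at most $\lceil y/\log y\rceil$ members.
The product of a block is at most $y^2e^{2y}\leq e^{3y}$, and multiplying it by $k_0$ gives an integer $k\leq e^{7y}\leq L$.
Every integer in $[1,y^2]$ divides one of these integers $k$.
By (1), the number of points with $q(v)\leq y^2$ is at most $2\lceil y\rceil|\Omega|/n\leq|\Omega|/4$.

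Hence at least $|\Omega|/4$ points of $V$ satisfy $y^2<q(v)\leq n^{2d+1}$. Put
\[
s=\left\lfloor\frac{\kappa n}{(2d+1)\log n}\right\rfloor .
\]
The product of at most $s$ values of $q$ is at most $L$.
By (1), these values are together taken by at most $2|\Omega|/n$ points.
So $q$ takes at least $(n/8-1)s\geq cn^2/\log n$ distinct values above $y^2$.
Now \eqref{eq:sum} gives
\[
|\Omega|\geq c\,\frac{n^2}{\log n}\,y^{2(d-1)}\geq c\,\frac{n^{2d}}{\log n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $d\geq3$, the elementary matrix $E_{i,j}(a)$ has word length $O(\log(2+|a|))$ in $\SL_d(\Z)$ \cite{LMR}.
So Proposition~\ref{prop:distorted} gives the lower bound.
The group $G$ is residually finite by Malcev's theorem, and the center of $\SL_d(K)$ is finite.
Hence a finite index subgroup of $G$ embeds in $\PGL_d(K)$.
The upper bound follows from Proposition~\ref{prop:numberfield} and Lemma~\ref{lem:subgroups}.

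The group $\BS(1,m)=\langle z,t\mid tzt^{-1}=z^m\rangle$ embeds in $\PGL_2(\Q)$ as a group of affine maps.
Expanding $j$ in base $m$ shows that $z^j$ has length $O(\log(2+|j|))$.
The same two propositions apply, with $d=2$ and $H_1=\langle z\rangle$.
\end{proof}

\section{An upper bound over every field}\label{sec:general}

When the matrix entries are transcendental, there are too many reductions of the right size to use them all.
We use a random sample instead, and first check that there are enough to sample from.

\begin{lemma}\label{lem:points}
Let $A$ be a finitely generated domain whose fraction field has transcendence degree $t$ over the prime field.
There are $c>0$ and an integer $C_0$ such that, for all large $Y$, there is a set $\mathcal S(Y)$ of prime powers $s\in(Y,C_0Y]$, each satisfying
\[
|\Hom(A,\F_s)|\geq s^t/2.
\]
In characteristic $0$ it consists of at least $cY/\log Y$ primes, and in characteristic $p$ of a single power of $p$.
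\end{lemma}

\begin{proof}
By Lang and Weil \cite{LW}, an absolutely irreducible variety of dimension $t$ over $\F_s$ has $s^t+O(s^{t-1/2})$ rational points.
The implied constant depends only on its degree and the ambient dimension.
The equations defining $A$ cut out an affine algebraic set over the algebraic closure of the prime field.
Let $W$ be an irreducible component of dimension $t$.

In characteristic $p$, the variety $W$ is defined over some $\F_{s_0}$, and we take the power of $s_0$ in $(Y,s_0Y]$.
In characteristic $0$, it is defined over a number field $E$.
Its reduction at all but finitely many primes of $E$ is absolutely irreducible, has the same dimension and degree, and satisfies the equations of $A$.
We take the rational primes in $(Y,2Y]$ that lie below a degree one prime of $E$.
The prime ideal theorem gives the count, since only $O(\sqrt Y)$ primes of higher degree have norm at most $2Y$.
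\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We may assume that $K$ is a finitely generated field.
It is then a finite extension, say of degree $k$, of the fraction field $F$ of $A_0=\Z[T_1,\dots,T_t]$ or $A_0=\F_p[T_1,\dots,T_t]$.
A basis of $K$ over $F$ gives the regular representation $\lambda:K\to M_k(F)$. Put
\[
A=\lambda^{-1}(M_k(A_0)).
\]
This ring is generated as an $A_0$-module by finitely many elements, say $C_1$ of them.
Any element of $K$ can be brought into $A$ by multiplying by a nonzero element of $A_0$.
For nonzero $a\in A$, the polynomial $N(a)=\det\lambda(a)\in A_0$ is nonzero, and it lies in $aA$ by the Cayley--Hamilton theorem.

Let $X$ be the generating set of $G$.
Lift its elements to matrices over $A$, and let $\Delta$ be the product of their determinants.
For nontrivial $g\in B_G(2n)$, choose $a_g\in A\setminus\{0\}$ as in the proof of Proposition~\ref{prop:numberfield}.
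A ring homomorphism $\varphi:A\to\F_s$ with $\varphi(\Delta)\neq0$ extends to the localization of $A$ at $\ker\varphi$.
It thus induces a homomorphism $G\to\PGL_d(\F_s)$, in which $g$ survives if $\varphi(a_g)\neq0$.

The matrix $\lambda(a_g)$ is a block, or a difference of two blocks, of a product of at most $2n$ matrices taken from a fixed finite subset of $M_{dk}(A_0)$.
Hence $N(a_g)$ has degree at most $Cn$, and in characteristic $0$ its coefficients have absolute value at most $e^{Cn}$.
The same bounds hold for $N(\Delta)$.

Choose $s\in\mathcal S(Y)$ uniformly at random, and then $\varphi\in\Hom(A,\F_s)$ uniformly at random.
We claim that, with $C_2$ independent of $n$ and $Y$,
\begin{equation}\label{eq:vanish}
\Pr[\varphi(a)=0]\leq C_2\,n/Y\qquad\text{for $a=\Delta$ and for each $a=a_g$.}
\end{equation}
In characteristic $0$, the polynomial $N(a)$ reduces to zero modulo at most $Cn/\log Y$ primes of $\mathcal S(Y)$, a proportion $O(n/Y)$.
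In characteristic $p$ it is already a nonzero polynomial over $\F_s$.
Fix $s$ for which it is nonzero.
By the Schwartz--Zippel lemma \cite{Sc} it has at most $Cns^{t-1}$ zeros in $\F_s^t=\Hom(A_0,\F_s)$.
Each homomorphism $A_0\to\F_s$ has at most $C_1$ extensions to $A$, since $A\otimes_{A_0}\F_s$ has dimension at most $C_1$.
As $\varphi(a)=0$ implies $\varphi(N(a))=0$, the proportion of $\varphi$ that kill $a$ is at most $2CC_1n/s$.
This proves \eqref{eq:vanish}.

Now put $Y=C_3n^2$, with $C_3$ to be chosen, and condition on $\varphi(\Delta)\neq0$.
For large $n$ this event has probability at least $1/2$.
So each $a_g$ is killed with conditional probability at most $2C_2/(C_3n)$.
Put $\rho=2C_0^{d-1}$ and $m=2\rho n^2$, and draw $\varphi_i:A\to\F_{s_i}$, for $1\leq i\leq m$, independently from the conditioned distribution.
The probability that at least $n$ of them kill a given $a_g$ is at most
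\[
\binom mn\left(\frac{2C_2}{C_3n}\right)^{n}\leq\left(\frac{4e\rho C_2}{C_3}\right)^{n}.
\]
There are at most $(|X|+1)^{2n}$ elements $g$.
If $C_3>4e\rho C_2(|X|+1)^2$, then for some choice of the $\varphi_i$, every $a_g$ is killed by fewer than $n=m/(2\rho n)$ of them.

Let $G$ act on $\Omega_i=\PP^{d-1}(\F_{s_i})$ through $\varphi_i$.
By Lemma~\ref{lem:projective}, the sizes of these sets are within a factor $\rho$ of one another.
Moreover, if $\varphi_i(a_g)\neq0$, then $g$ fixes a proportion less than $2/Y\leq 1/(2n)$ of $\Omega_i$.
Lemma~\ref{lem:union} now gives
\[
\D_G(n)\leq 2m(C_0Y)^{d-1}\leq Cn^{2d}.\qedhere
\]
\end{proof}

\end{document}
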